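\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{prop}[claim]{Proposition}

\tikzset{vertex/.style={circle, draw=black, fill=black, inner sep=1.8pt}}

\title{Testing popularity in linear time: a short proof via counting votes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a graph $G=(V,E)$ whose nodes rank their neighbors strictly, a matching $M$ is popular if no other matching defeats it in a vote of the nodes. B\'erczi-Kov\'acs and Kosztol\'anyi proved that $M$ is popular exactly when it has maximum size in an auxiliary graph $G_M^*$, which gives an $\mathcal{O}(|E|)$ popularity test. Their proof passes through the forbidden alternating structures of Huang and Kavitha, and it examines the ways in which blocking edges can meet an augmenting path.

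We prove the same theorem, for the same auxiliary graph, directly from the definition of popularity. Each direction is a single count, and neither the forbidden structures nor the case analysis is needed.
\end{abstract}

\section{Introduction}

Popular matchings go back to G\"ardenfors \cite{Gar75}. An instance of the popular roommates problem consists of a simple graph $G=(V,E)$ and, for each node $v$, a strict order $\succ_v$ on the neighbors of $v$. A node compares two matchings by the partners it receives, and having no partner is the worst outcome. A matching $N$ is \textbf{more popular} than $M$ if the nodes that prefer $N$ outnumber those that prefer $M$. When no such $N$ exists, $M$ is \textbf{popular}.

An edge is \textbf{blocking} for $M$ if each of its ends prefers the other end to what it has in $M$, and a matching without blocking edges is \textbf{stable}. Stable matchings are popular \cite{Gar75,Chu00}, but a popular matching may have blocking edges. In general graphs it is NP-complete to decide whether any popular matching exists \cite{FKPZ19,GMSZ21}.

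Our subject is the popularity testing problem, in which the matching $M$ is part of the input. Huang and Kavitha \cite{HK13} solved it in linear time for bipartite graphs, and Bir\'o, Irving and Manlove \cite{BIM10} solved it for general graphs with a weighted matching algorithm. Linear time for general graphs was reached by B\'erczi-Kov\'acs and Kosztol\'anyi \cite{BK25}, who showed that $M$ is popular if and only if it is a maximum matching of an unweighted graph $G_M^*$. We give a shorter proof of their result (Theorem~\ref{thm:main}).

\subsection*{Our contribution}

\begin{enumerate}
\item We turn an augmenting path into a more popular matching by one rule: switch along the path, insert one or two blocking edges at its ends, and discard whatever conflicts with them. A count of votes shows that this works wherever the inserted edges land. This replaces the case analysis of \cite{BK25}, and it is the main simplification.
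\item For the converse we copy a more popular matching into the auxiliary graph as a whole, and the pigeonhole principle gives an augmenting path. Hence neither direction uses an earlier characterization of popularity.
\end{enumerate}

Section~\ref{sec:previous} fixes the notation and describes the earlier proof. Section~\ref{sec:reduction} contains the new one. In Section~\ref{sec:converse} we note that the reduction can be reversed.

\section{Previous results}\label{sec:previous}

Subsection~\ref{subsec:char} recalls the closest earlier work and says what we take from it. Subsection~\ref{subsec:max} states the only two results that we use without proof.

\subsubsection*{Some notations}

We fix an instance on $G=(V,E)$ and a matching $M$. Isolated nodes never vote, so we assume that there are none; thus $|V|\le 2|E|$. We write $V(F)$ for the set of nodes covered by an edge set $F$, and $K(v)$ for the partner of $v$ in a matching $K$. Symmetric difference is denoted by $\oplus$. Let $U:=V\setminus V(M)$.

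A node $x$ \textbf{supports} an edge $xy\notin M$ if $x\in U$ or $y\succ_x M(x)$. So an edge outside $M$ is blocking if both ends support it, and we call it \textbf{negative} if neither end does. All remaining edges, those of $M$ included, are \textbf{neutral}. The set of blocking edges is $B$, and $y$ is a \textbf{blocking neighbor} of $x$ if $xy\in B$. For a matching $N$ of $G$, let $\Delta(N)$ be the number of nodes preferring $N$ to $M$ minus the number of nodes preferring $M$ to $N$.

\subsection{Characterizations of popularity and the earlier proof}\label{subsec:char}

The weighted matching characterization \cite{KMN09,BIM10} rests on adding up the votes edge by edge: blocking, neutral and negative edges contribute $2$, $0$ and $-2$. Our Claim~\ref{cl:votes} is a form of this standard count.

Huang and Kavitha \cite{HK13} gave a structural characterization. After the negative edges are deleted, $M$ is unpopular exactly when there is an alternating cycle through a blocking edge, an alternating path through two blocking edges, or an alternating path from an unmatched node through a blocking edge. One finds such a structure in a component of $M\oplus N$, where $N$ is more popular than $M$; see also the outline in \cite{BS26}. Our pigeonhole step is an argument of the same kind, carried out in the auxiliary graph.

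The proof in \cite{BK25}, the only one of Theorem~\ref{thm:main} that we know of, translates between these three structures and the augmenting paths of $G_M^*$. (We refer to its arXiv version.) In one direction it treats a minimal structure of each kind in turn. In the other it extends an augmenting path by blocking edges. These edges may lead back to the path, and four claims, with subcases for the parity and the order of the nodes where they land, are used to extract a forbidden structure. We take the graph $G_M^*$ from \cite{BK25}. The property in Claim~\ref{cl:pair} also appears, in pieces, in that proof, and we prove it again here.

\subsection{Maximum matching testing}\label{subsec:max}

An \textbf{augmenting path} for a matching joins two distinct unmatched nodes, and its edges lie alternately outside and inside the matching. The following classical facts do not involve preferences, and they play the same role here as in \cite{BK25}.

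\begin{theorem}[Berge \cite{Ber57}]\label{thm:berge}
A matching has maximum size if and only if it has no augmenting path.
\end{theorem}

\begin{theorem}[Gabow and Tarjan \cite{GT85}; see also \cite{Gab17}]\label{thm:GT}
Given a matching in a graph with $n$ nodes and $m$ edges, one can find an augmenting path, or decide that there is none, in $\mathcal{O}(n+m)$ time.
\end{theorem}

\section{Reduction to testing maximum matching}\label{sec:reduction}

We begin with the auxiliary graph of \cite{BK25}, which we build in three steps.

\begin{enumerate}
\item Assign to each $v\in V(B)$ a new node $b(v)$, called its \textbf{label}. Two distinct nodes get the same label exactly when each has only one blocking neighbor and this neighbor is the same for both.
\item Let $H$ be the graph on $V$ and the labels whose edges are the neutral edges of $G$ and the edges $v\,b(v)$ for $v\in V(B)$.
\item Obtain $G_M^*$ from $H$ by merging $U$ into one node $u$ (an isolated node if $U=\emptyset$).
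\end{enumerate}

In \cite{BK25} the shared labels are called star nodes and the other labels blocking nodes. The last step creates no loops, as every edge of $G$ inside $U$ is blocking. We keep parallel edges, which do not affect the size of a maximum matching. Note that $M$ is a matching of both $H$ and $G_M^*$, and that it covers no label.

\begin{theorem}[B\'erczi-Kov\'acs and Kosztol\'anyi \cite{BK25}]\label{thm:main}
For every popular roommates instance on a graph $G=(V,E)$, a matching $M$ is popular in $G$ if and only if it is a maximum size matching of $G_M^*$. Whether $M$ is popular can be decided in $\mathcal{O}(|E|)$ time.
\end{theorem}

\begin{proof}
We first record how votes are counted and what the labels mean.

\begin{claim}\label{cl:votes}
Let $N$ be a matching of $G$, let $N_+$ and $N_0$ be the sets of its blocking and neutral edges, and let $L_N:=V(M)\setminus V(N_+\cup N_0)$. Then $\Delta(N)=|V(N_+)|-|L_N|$.
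\end{claim}
\begin{proof}
The nodes of $V(N_+)$ prefer $N$. The two ends of an edge of $N_0$ are both indifferent or cast opposite votes. Any other node is unmatched in $N$ or lies on a negative edge of $N$. It prefers $M$ if it is in $V(M)$, and otherwise it is unmatched in both matchings.
\end{proof}

\begin{claim}\label{cl:pair}
For distinct $x,y\in V(B)$, some matching of blocking edges covers both $x$ and $y$ if and only if $b(x)\neq b(y)$.
\end{claim}
\begin{proof}
If $xy\in B$, then both statements hold. If $xy\notin B$, then covering $x$ and $y$ amounts to choosing a blocking neighbor of $x$ and a different blocking neighbor of $y$. This is impossible exactly when each has only one and the two coincide, that is, when $b(x)=b(y)$.
\end{proof}

The inner nodes of an augmenting path lie in $V(M)$, so merging $U$ does not affect them, and in $G_M^*$ at most one end of the path is $u$. Hence the augmenting paths of $G_M^*$ are, as edge sets, the augmenting paths of $H$ with at least one end at a label. By Theorem~\ref{thm:berge}, the first assertion is therefore equivalent to
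\[
M \text{ is not popular}\iff H \text{ has an augmenting path starting at a label.}
\]

\noindent$\Rightarrow$: Let $\Delta(N)>0$. The nodes of $V(N_+)$ have distinct labels by Claim~\ref{cl:pair}, so
\[
N':=N_0\cup\{v\,b(v): v\in V(N_+)\}
\]
is a matching of $H$. It covers $|V(N_+)|$ labels, and $V(M)\setminus V(N')=L_N$. Each of these labels is an end of a path component of $M\oplus N'$. Since $|V(N_+)|>|L_N|$ by Claim~\ref{cl:votes}, for one of them the other end $t$ of the path is not in $L_N$. Being an end, $t$ is covered by exactly one of $M$ and $N'$, and as $t\notin L_N$, it is not covered by $M$. So this path is augmenting.

\medskip
\noindent$\Leftarrow$: Let $P$ be such a path. Then $M\oplus P$ is a matching of $H$ that covers $V(M)$ and one or two labels. Write
\[
M\oplus P=K\cup\{v\,b(v): v\in D\},
\]
where $K$ consists of neutral edges. Thus $V(M)\subseteq V(K)\cup D$ and $V(K)\cap D=\emptyset$. The set $D\subseteq V(B)$ is a single node or two nodes with distinct labels, so some matching $F\subseteq B$ covers $D$ (by Claim~\ref{cl:pair} in the second case). We insert $F$ and discard the edges of $K$ that meet it (see Fig.~\ref{fig:insert}):
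\[
N:=F\cup\{e\in K: e\cap V(F)=\emptyset\}.
\]
This is a matching of $G$ with $N_+=F$ and $L_N=V(M)\setminus V(N)$. A node $x\in L_N$ is not in $V(F)$, hence not in $D$, so it has a partner $K(x)$. Their edge was discarded, so $K(x)\in V(F)\setminus D$. Distinct nodes have distinct partners, whence $|L_N|\le |V(F)|-|D|$. Claim~\ref{cl:votes} now gives
\[
\Delta(N)=|V(F)|-|L_N|\ge |D|\ge 1.
\]

It remains to bound the running time. One pass through the preference lists marks the edges that each node supports, and so classifies all edges. Put each node that has exactly one blocking neighbor into a bucket indexed by that neighbor. Give one label to each nonempty bucket and one to each other node of $V(B)$. This builds $G_M^*$, which has at most $2|V|+1$ nodes and $|E|+|V|$ edges, in $\mathcal{O}(|E|)$ time. One application of Theorem~\ref{thm:GT} completes the test.
\end{proof}

\begin{figure}[ht]
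\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i in {1,...,6} {
  \node[vertex, label={below:$v_{\i}$}] (a\i) at (\i,0) {};
  \node[vertex, label={below:$v_{\i}$}] (c\i) at (\i+8.5,0) {};
}
\node[vertex, fill=white, label={below:$b(v_1)$}] (a0) at (-0.2,0) {};
\node[vertex, fill=white, label={below:$b(v_6)$}] (a7) at (7.2,0) {};
\draw[very thick, blue] (a1)--(a2) (a3)--(a4) (a5)--(a6);
\draw[thick, dotted] (a0)--(a1) (a2)--(a3) (a4)--(a5) (a6)--(a7);
\draw[thick, dotted] (c2)--(c3) (c4)--(c5);
\draw[thick, dashed, red] (c1) to[bend left=50] (c3);
\draw[thick, dashed, red] (c4) to[bend left=50] (c6);
\node at (3.5,1.1) {$P$};
\node at (12,1.1) {$K$ and $F$};
\end{tikzpicture}
\caption{An example in which both inserted edges lead back to the path. Here $M=\{v_1v_2,v_3v_4,v_5v_6\}$ and $B=\{v_1v_3,v_4v_6\}$. Switching along $P$ gives $K=\{v_2v_3,v_4v_5\}$ and $D=\{v_1,v_6\}$. Inserting $F=B$ discards both edges of $K$. The votes of the abandoned nodes $v_2,v_5$ are cancelled by those of their $K$-partners $v_3,v_4$, and the two votes of $D$ decide the election.}
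\label{fig:insert}
\end{figure}

When the test finds an augmenting path, the formula for $N$ yields a more popular matching, again in linear time.

\section{Reduction from testing maximum matching}\label{sec:converse}

This section is not needed for Theorem~\ref{thm:main}. It explains why a maximum matching test appears in the algorithm: every linear time popularity test provides one.

\begin{prop}
From a graph $G'=(V',E')$ and a matching $M'$ of it, one can build in linear time a popular roommates instance and a matching $M$ such that $M$ is popular if and only if $M'$ is maximum in $G'$.
\end{prop}
\begin{proof}
Attach a new path $s-s_1-s_2-s_3$ to each node $s\in V'\setminus V(M')$, and let $M$ consist of $M'$ and all edges $ss_1$ and $s_2s_3$. Orient $E'\setminus M'$ arbitrarily. Each $v\in V'$ ranks its out-neighbors first, then $M(v)$, then its in-neighbors, in any order within the two groups. The nodes $s_1$ and $s_2$ rank each other first.

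The edges $s_1s_2$ are blocking, all other edges are neutral, and no label is shared. The components $b(s_2)-s_2-s_3$ of $G_M^*$ contain no augmenting path, and $u$ is isolated. So the augmenting paths of $G_M^*$ are the paths $b(s_1)-s_1-s-\ldots-t-t_1-b(t_1)$ in which $s-\ldots-t$ is an augmenting path for $M'$ in $G'$. The statement follows from Theorems~\ref{thm:berge} and~\ref{thm:main}.
\end{proof}

\section*{Open questions}

B\'erczi-Kov\'acs and Kosztol\'anyi \cite{BK25} ask for analogous results under weak preferences. Our proof of the equivalence uses strictness only in Claim~\ref{cl:votes}: with ties, the two votes on an edge may also add up to $+1$ or $-1$. For which patterns of ties does one unweighted augmenting path search still decide popularity?

\begin{thebibliography}{99}

\bibitem{BK25}
E.~B\'erczi-Kov\'acs and K.~Kosztol\'anyi.
\newblock Testing popularity in linear time via maximum matching.
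\newblock {\em Discrete Applied Mathematics}, 366:152--160, 2025. arXiv:2312.01880.

\bibitem{BS26}
E.~B\'erczi-Kov\'acs and E.~Szab\'o.
\newblock How to secure general acceptance for a matching? -- Inverse popular matchings.
\newblock arXiv:2612.33581, 2026.

\bibitem{Ber57}
C.~Berge.
\newblock Two theorems in graph theory.
\newblock {\em Proceedings of the National Academy of Sciences}, 43:842--844, 1957.

\bibitem{BIM10}
P.~Bir\'o, R.~W. Irving, and D.~F. Manlove.
\newblock Popular matchings in the marriage and roommates problems.
\newblock In {\em CIAC 2010}, LNCS 6078, pages 97--108. Springer, 2010.

\bibitem{Chu00}
K.~S. Chung.
\newblock On the existence of stable roommate matchings.
\newblock {\em Games and Economic Behavior}, 33(2):206--230, 2000.

\bibitem{FKPZ19}
Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang.
\newblock Popular matchings and limits to tractability.
\newblock In {\em SODA 2019}, pages 2790--2809, 2019.

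\bibitem{Gab17}
H.~N. Gabow.
\newblock The weighted matching approach to maximum cardinality matching.
\newblock arXiv:1703.03998, 2017.

\bibitem{GT85}
H.~N. Gabow and R.~E. Tarjan.
\newblock A linear-time algorithm for a special case of disjoint set union.
\newblock {\em Journal of Computer and System Sciences}, 30:209--221, 1985.

\bibitem{Gar75}
P.~G\"ardenfors.
\newblock Match making: assignments based on bilateral preferences.
\newblock {\em Behavioral Science}, 20:166--173, 1975.

\bibitem{GMSZ21}
S.~Gupta, P.~Misra, S.~Saurabh, and M.~Zehavi.
\newblock Popular matching in roommates setting is NP-hard.
\newblock {\em ACM Transactions on Computation Theory}, 13(2):1--20, 2021.

\bibitem{HK13}
C.-C. Huang and T.~Kavitha.
\newblock Popular matchings in the stable marriage problem.
\newblock {\em Information and Computation}, 222:180--194, 2013.

\bibitem{KMN09}
T.~Kavitha, J.~Mestre, and M.~Nasre.
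\newblock Popular mixed matchings.
\newblock In {\em ICALP 2009}, LNCS 5555, pages 574--584. Springer, 2009.

\end{thebibliography}

\end{document}
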